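\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\symdiff}{\mathbin{\triangle}}

\begin{document}

\title[A short bijective proof for a Schur function identity]
{A short bijective proof for the Schur function identity behind
Dodgson's condensation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulmek and Kleber gave a bijective proof of a three--term Schur function
identity which is equivalent to Dodgson's condensation formula. We give
a simpler proof, which starts from the tableau definition and uses no
lattice paths, no planarity and no determinants. It consists in sorting
some lists of integers and pairing off their entries. The same argument
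yields the exchange identities for skew Schur functions, and hence the
Pl\"ucker relations.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The bijective proof which Fulmek and Kleber \cite{FK} gave for their Schur
function identity (Theorem~\ref{thm:main} below) proceeds in three steps:
\begin{itemize}
\item Two tableaux are drawn as families of nonintersecting lattice paths,
and a trail is traced which changes colour and orientation wherever the
families meet.
\item One checks that recolouring this trail produces two nonintersecting
families again.
\item One excludes an unwanted endpoint for the trail, because trails may
touch but not cross, while curves in a disc with interlaced endpoints on the
boundary must cross.
\end{itemize}

We shall replace these steps by the following ones:
\begin{itemize}
\item Write the two tableaux as Gelfand--Tsetlin patterns and disregard their
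common entries. Sort the entries of any two adjacent levels, and link the
first to the second, the third to the fourth, and so on.
\item Moving linked entries to the opposite pattern is legal, because it only
makes two functions with values in $\{0,1\}$ trade their values on an
interval.
\item The unwanted endpoint does not occur, because the second entry of a
link has an even position in its list.
\end{itemize}
So there are no local configurations to examine, and no topology is needed.

The idea of exchanging along one component of a superposition is not ours.
For Schur functions it goes back to Goulden \cite{Goulden}, and it was
developed in \cite{FK,Fulmek09,Fulmek12}. In fact, our involution is the
recolouring of \cite{FK} in other coordinates; our contribution is its
description by sorting and the resulting proof. Kuo \cite{Kuo} and Danilov,
Karzanov and Koshevoy \cite{DKK} treat general planar graphs. They obtain
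disjoint paths in place of touching trails, by using perfect matchings or
split vertices, but still need planarity for the third step. Nguyen and
Pylyavskyy \cite{NP} read off the connections of the trails from shuffle
tableaux. Trading the values of two functions on a component is familiar
from cluster swapping \cite{Sheffield} and cell transfer \cite{LP}.

The identity also follows by combining the Jacobi--Trudi identity with the
condensation formula, for which Zeilberger \cite{Zeilberger} found a bijective
proof. That route rests on two theorems about signed sums and does not
directly give a bijection of tableaux. Our proof uses neither of them.

Section~\ref{expo} states the identities, and Section~\ref{background}
recalls how tableaux are written as patterns. Section~\ref{bijection} contains
the proof of the main theorem. In Section~\ref{general} we apply the same
construction to skew shapes, and in Section~\ref{pluecker} we deduce the
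Pl\"ucker relations.

\section{Exposition of the identities}
\label{expo}

Write $[c^r]$ for the partition with $r$ parts equal to $c$. The prototype of
our identities is due to Kirillov \cite{Kirillov}:

\begin{thm}
\label{thm:kirillov}
For positive integers $c$ and $r$,
\[
s_{[c^r]}^2=s_{[c^{r-1}]}\,s_{[c^{r+1}]}+s_{[(c-1)^r]}\,s_{[(c+1)^r]}.
\]
\end{thm}

This is the case of equal parts in the main theorem,
\cite[Theorem~2]{FK}:

\begin{thm}
\label{thm:main}
Let $r\geq1$ and $\la_1\geq\dots\geq\la_{r+1}\geq0$ be integers. Then
\begin{multline}
\label{eq:main}
s_{(\la_1,\dots,\la_r)}\,s_{(\la_2,\dots,\la_{r+1})}\\
=s_{(\la_2,\dots,\la_r)}\,s_{(\la_1,\dots,\la_{r+1})}
+s_{(\la_2-1,\dots,\la_{r+1}-1)}\,s_{(\la_1+1,\dots,\la_r+1)}.
\end{multline}
Moreover, for any number of variables there is an explicit weight--preserving
bijection between the pairs of tableaux counted by the two sides.
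\end{thm}

As usual, the empty shape has Schur function $1$, and a shape with a negative
last part has Schur function $0$.

It was observed in \cite{FK} that \eqref{eq:main} implies the condensation
formula \cite{Dodgson}:

\begin{thm}
\label{thm:dodgson}
Let $M$ be a square matrix of order $n\geq2$, and let $M^I_J$ be the minor
obtained by deleting the rows in $I$ and the columns in $J$. Then
\[
M^n_n\,M^1_1=M^{1,n}_{1,n}\,\det M+M^1_n\,M^n_1.
\]
\end{thm}

Indeed, the Jacobi--Trudi identity \cite[I, (3.4)]{Macdonald} reads
\begin{equation}
\label{eq:JT}
s_\alpha=\det(h_{\alpha_i-i+j}),
\end{equation}
where the complete homogeneous symmetric functions $h_1,h_2,\dots$ are
algebraically independent. For $n=r+1$, it turns \eqref{eq:main} into
Theorem~\ref{thm:dodgson} for the matrix $M=(h_{\la_i-i+j})$. If
$\la_i=n(n+1-i)$, the indices of the entries are positive and distinct, so
this matrix is generic.

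In the same way, a more general Schur function identity will give:

\begin{thm}[Pl\"ucker relations]
\label{thm:pluecker}
For a $2n\times n$ matrix and a list $I$ of $n$ row indices, let $[I]$ be the
determinant formed by these rows in the given order. Put
$O=(1,3,\dots,2n-1)$ and $E=(2,4,\dots,2n)$, and fix $R\subseteq O$. Then
\[
[O]\,[E]=\sum_{S\subseteq E,\ |S|=|R|}[O_S]\,[E_S],
\]
where $O_S$ and $E_S$ arise from $O$ and $E$ by letting the $i$-th element of
$R$ and the $i$-th element of $S$ change places, for every $i$.
\end{thm}

\section{Combinatorial background: tableaux and patterns}
\label{background}

Fix $N\geq1$, and let $\alpha,\beta$ be weakly decreasing integer sequences of
length $m\geq0$. If $\beta_i\leq\alpha_i$ for all $i$, a \emph{tableau} of
shape $\alpha/\beta$ is a filling of the cells $(i,j)$,
$\beta_i<j\leq\alpha_i$, by numbers from $\{1,\dots,N\}$, with weakly
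increasing rows and strictly increasing columns. Otherwise there are no
tableaux of this shape. The \emph{weight} $w$ of a tableau has a factor $x_k$
for each entry $k$. The sum of the weights is $s_{\alpha/\beta}$, and
$s_\alpha=s_{\alpha/0}$.

Let $\alpha^k_i$ be $\beta_i$ plus the number of entries $\leq k$ in row $i$.
Strictness of the columns means $\alpha^k_{i+1}\leq\alpha^{k-1}_i$. Thus
tableaux correspond to the integer arrays with $\alpha^0=\beta$,
$\alpha^N=\alpha$ and
\[
\alpha^k_1\geq\alpha^{k-1}_1\geq\alpha^k_2\geq\alpha^{k-1}_2\geq\dots
\geq\alpha^k_m\geq\alpha^{k-1}_m\qquad(1\leq k\leq N).
\]
These are the Gelfand--Tsetlin patterns. We make the inequalities strict by
passing to the sets
\[
X_k=\{2(\alpha^k_i-i)+k:\ 1\leq i\leq m\}.
\]
They now say that the elements of $X_k$ and $X_{k-1}$, read in decreasing
order, alternate, beginning with $X_k$. So a tableau is the same thing as a
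pattern in the following sense.

\begin{dfn}
A \emph{pattern} $X$ is a sequence of finite sets
$X_k\subset k+2\mathbb Z$, $0\leq k\leq N$, all of the same size $m$, such
that the functions
\[
f^X_k(t)=\#\{p\in X_k:p\geq t\}-\#\{p\in X_{k-1}:p\geq t\}
\qquad(1\leq k\leq N)
\]
take only the values $0$ and $1$. The elements of $X_k$ are the \emph{points
of level} $k$. Level $N$ is the \emph{top}, and level $0$ is the
\emph{bottom}.
\end{dfn}

The top and the bottom record the shape. The exponent of $x_k$ in $w(X)$ is
\begin{equation}
\label{eq:weight}
\frac12\Bigl(\sum_{p\in X_k}p-\sum_{p\in X_{k-1}}p-m\Bigr).
\end{equation}
Adding the same even number to all points merely translates the tableau.

\section{Bijective proof of Theorem~\ref{thm:main}}
\label{bijection}

\begin{dfn}
Let $(X,Y)$ be a pair of patterns. Call the elements of the symmetric
difference $D_k=X_k\symdiff Y_k$ the \emph{single points} of level $k$. The
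$j$-th largest element of $D_k$ has \emph{rank} $j$.

For $1\leq k\leq N$, the sets $D_{k-1}$ and $D_k$ are disjoint, since one
consists of odd and the other of even numbers. Both have size congruent to
$|X_0|+|Y_0|$ modulo $2$. Sort their union,
\[
p_1>p_2>\dots>p_{2\ell},
\]
and \emph{link} $p_{2j-1}$ to $p_{2j}$ for every $j$. These links form
\emph{layer} $k$.
\end{dfn}

A single point of level $k$, where $0<k<N$, has one link in layer $k$ and one
in layer $k+1$. The single points at the top and at the bottom have just one
link; we call them \emph{terminals}. Hence the links form disjoint cycles and
paths, and the paths join the terminals in pairs. We call these paths
\emph{chains}. To \emph{switch} a chain is to move each of its points into the
other pattern, at the same level.

\begin{lem}
\label{lem:switch}
Switching a chain gives a pair of patterns with the same links and the same
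weight $w(X)w(Y)$.
\end{lem}

\begin{proof}
Fix a layer $k$. The function $\delta=f^X_k-f^Y_k$ takes values in
$\{-1,0,1\}$, vanishes for large $t$, and jumps by $\pm1$ exactly at
$p_1,\dots,p_{2\ell}$. So it is $\pm1$ on each interval $(p_{2j},p_{2j-1}]$
and $0$ elsewhere.

Moving a single point reverses its jump and leaves $f^X_k+f^Y_k$ unchanged.
Moving both ends of a link therefore negates $\delta$ on the interval between
them, which means that $f^X_k$ and $f^Y_k$ trade their values there. A chain
contains both ends of a link or neither. Thus both functions still take values
in $\{0,1\}$ and still vanish for $t\ll0$; the latter says that adjacent levels
have equal sizes. Finally, the links and, by \eqref{eq:weight}, the weight
depend only on the multiset unions of $X_k$ and $Y_k$, which have not changed.
\end{proof}

\begin{lem}
\label{lem:rank}
The ranks of the two ends of a chain have the same parity if and only if one
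end is at the top and the other at the bottom.
\end{lem}

\begin{proof}
A link within a level joins consecutive ranks. A link $p_{2j-1}p_{2j}$ between
two levels joins ranks with sum $2j$, since these two ranks together count
$p_1,\dots,p_{2j}$. So the parity of the rank changes exactly at the links
within a level.

A chain leaves each of its inner points in the layer by which it did not
arrive. So it keeps its vertical direction at a link between two levels, and
turns back at a link within a level. The number of turns is even if the chain
joins top and bottom, and odd otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u_i=2(\la_i-i)+N$ and $v_i=-2i$. By Section~\ref{background}, the three
products in \eqref{eq:main} are, in order, the generating functions of the
following sets of pairs of patterns:
\[
\begin{array}{c|cc|cc}
&X_N&X_0&Y_N&Y_0\\ \hline
\mathcal P&u_1,\dots,u_r&v_1,\dots,v_r&u_2,\dots,u_{r+1}&v_2,\dots,v_{r+1}\\
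\mathcal A&u_2,\dots,u_r&v_2,\dots,v_r&u_1,\dots,u_{r+1}&v_1,\dots,v_{r+1}\\
\mathcal B&u_2,\dots,u_{r+1}&v_1,\dots,v_r&u_1,\dots,u_r&v_2,\dots,v_{r+1}
\end{array}
\]
In each case the terminals are $u_1>u_{r+1}$ at the top and $v_1>v_{r+1}$ at
the bottom. Let $\Phi$ switch the chain which starts at $u_1$. By
Lemma~\ref{lem:switch}, $\Phi$ preserves weights and is its own inverse. By
Lemma~\ref{lem:rank}, the chain ends at $v_1$ or at $u_{r+1}$.

For a pair in $\mathcal P$, the end $v_1$ gives a pair in $\mathcal A$, and
the end $u_{r+1}$ gives a pair in $\mathcal B$. For a pair in $\mathcal A$ the
end must be $v_1$, and for a pair in $\mathcal B$ it must be $u_{r+1}$: in both
cases the other end would leave $X$ with $r+1$ points at the top and $r-1$ at
the bottom, contrary to Lemma~\ref{lem:switch}. So $\Phi$ maps
$\mathcal A\cup\mathcal B$ into $\mathcal P$, and it is the required bijection.
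\end{proof}

\begin{ex}
Let $\la=(3,2,1)$ and $N=3$, and take the tableaux with rows $112/23$ and
$12/3$. The table shows their patterns, with the chain of $u_1=7$ underlined,
and the image $(X',Y')$ under $\Phi$.
{\small
\[
\begin{array}{c|c|c|l|c|c}
k&X_k&Y_k&\text{links of layer }k&X'_k&Y'_k\\ \hline
3&\underline{7},3&3,-1&(7,6)\,(2,0)\,(-1,-4)&3&7,3,-1\\
2&\underline{6},0&2,-4&(6,3)\,(2,0)\,(-1,-3)\,(-4,-5)&0&6,2,-4\\
1&\underline{3},\underline{-3}&\underline{-1},-5&(3,-1)\,(-2,-3)\,(-5,-6)
 &-1&3,-3,-5\\
0&\underline{-2},-4&-4,-6&&-4&-2,-4,-6
\end{array}
\]}%
The chain $7,6,3,-1,-3,-2$ turns twice and ends at $v_1$. The image is the
pair of tableaux $13$ and $112/22/3$, which lies in $\mathcal A$.
\end{ex}

\section{The construction for skew shapes}
\label{general}

The two lemmas hold for arbitrary shapes, so they also give the exchange
identity \cite[Lemma~16]{FK}. As in \cite[Theorem~1]{Fulmek09}, we prescribe
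terminals of one colour.

Start with any two skew shapes. Consider all pairs of patterns $(X,Y)$ whose
tops and bottoms arise from those of these shapes by redistributing the
terminals. Number the terminals $1,\dots,2n$, first along the top in decreasing
order, then along the bottom in increasing order. Let $O$ and $E$ be the sets
of odd and of even numbers in this range.

Call a terminal \emph{black} if it lies in $X_N$ or in $Y_0$, and
\emph{white} otherwise. Since $|X_N|=|X_0|$ and $|Y_N|=|Y_0|$, exactly $n$
terminals are black. The set $B$ of black terminals is the \emph{type} of the
pair. It determines both shapes, so the generating function $F(B)$ of the
pairs of type $B$ is a product of two skew Schur functions.

\begin{thm}
\label{thm:skew}
For every $R\subseteq O$,
\[
F(O)=\sum_{S\subseteq E,\ |S|=|R|}F\bigl((O\setminus R)\cup S\bigr).
\]
\end{thm}

\begin{proof}
A terminal of rank $j$ has number $j$ at the top and number $2n+1-j$ at the
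bottom. By Lemma~\ref{lem:rank}, every chain therefore joins $O$ to $E$. Its
ends also have different colours, for switching it changes the colour of both
and must leave $n$ black terminals.

Switch all chains with an end in $R$. This is a weight--preserving involution.
A pair of type $O$ acquires type $(O\setminus R)\cup S$, where $S\subseteq E$
is the set of the other ends of these chains. Conversely, in a pair of type
$(O\setminus R)\cup S$ the terminals in $R$ are odd and white. Their partners
are even and black, so they form the set $S$, and the image has type $O$.
\end{proof}

\begin{rem}
The proof shows that $F((O\setminus R)\cup S)$ is the weight of those pairs of
type $O$ whose chains join $R$ to $S$. For $L=\{1,\dots,2k\}$,
inclusion--exclusion over the chains which join $O\setminus L$ to $E\cap L$
now gives
\[
F(O\symdiff L)=
\sum_{\substack{R\subseteq O\setminus L,\ S\subseteq E\cap L\\ |R|=|S|}}
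(-1)^{|R|}F\bigl((O\setminus R)\cup S\bigr).
\]
This is the argument by which Kleber's identity \cite{Kleber} is obtained in
\cite[Section~7]{FK}, from two copies of one shape offset by one column.
\end{rem}

\section{Deduction of the Pl\"ucker relations}
\label{pluecker}

\begin{proof}[Proof of Theorem~\ref{thm:pluecker}]
We follow the method of \cite{FK}. Put $l_i=n(2n-i)$ for $1\leq i\leq2n$. The
$2n\times n$ matrix $(h_{l_i+j})$ has the entries $h_1,\dots,h_{2n^2}$, so it
is generic, and it suffices to treat this matrix.

In Theorem~\ref{thm:skew}, take $X_0=Y_0=\{-2,-4,\dots,-2n\}$, and let $X_N$
and $Y_N$ be complementary $n$-subsets of $\{2l_i+N:1\leq i\leq2n\}$. By
\eqref{eq:JT}, $F(B)=[B]\,[\bar B]$, where $B$ and its complement $\bar B$ are
listed in increasing order.

It remains to compare signs for $B=(O\setminus R)\cup S$. The permutation
$(B,\bar B)$ has $\sum_{i\in B}i-\binom{n+1}{2}$ inversions, so its sign is
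$(-1)^{|R|}$ times that of $(O,E)$. The same holds for $(O_S,E_S)$, which
differs from $(O,E)$ by $|R|$ transpositions. Hence
$[B]\,[\bar B]=[O_S]\,[E_S]$.
\end{proof}

\end{document}
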